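# A short proof of the optimality of BPX preconditioners for (truncated) hierarchical B-splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracco, Cho, Giannelli and Vázquez proved that two local BPX preconditioners for THB-splines have bounded condition number on strictly admissible meshes. We give a short proof from textbook properties of B-splines. The main step is a stable splitting that involves neither truncation nor admissibility. The proof also shows that smoothing only the newly added B-splines is optimal on every hierarchical mesh. For the original preconditioners, it shows that the condition number grows at most quadratically in the admissibility class.

## 1. Introduction

**Known results.** Bracco, Cho, Giannelli and Vázquez [1, §4.5] proved that the BPX preconditioner for truncated hierarchical B-splines (THB-splines) has condition number bounded independently of the number of levels. The mesh must be strictly $\mathcal T$-admissible. On each level one smooths either the new and modified basis functions, or those whose support meets the interior of the refined region. This is part (a) of the Theorem below.

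Their proof uses the following tools:

- hierarchical quasi-interpolants [3] on all intermediate meshes, with compatible dual functionals, and their local $L^2$-stability;
- the geometry of extended support patches, and a Poincaré inequality on them;
- $L^2$-stability of the THB-splines smoothed on each level;
- a discrete Hardy inequality.

It also quotes the tensor-product stable decomposition [4], a strengthened Cauchy–Schwarz inequality [5], and the equivalence of the Jacobi and symmetric Gauss–Seidel smoothers.

The closest other work I know is that of Hofreither, Mitter and Speleers [2], who prove level-independent convergence of local multigrid for these spaces. They too assume admissibility and use THB quasi-interpolants.

**What is new.** The proof below needs none of the four listed tools. What it needs of the three quoted results is proved here. It also gives two further statements.

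1. Smoothing only the newly added B-splines is optimal on **every** hierarchical mesh. In [1] this case is left open even for admissible meshes.
2. In the theorem of [1], the condition number is $O(m^2)$, where $m$ is the admissibility class.

The non-truncated case, which [1] asserts by analogy, is covered as well.

**Credit.** The main step, Lemma 2, corrects the $L^2$-projection of $v$ so that it equals $v$ outside the next refinement region. This idea comes from the finite element work of Bramble, Pasciak, Wang and Xu [6, 7]; see also [8, 9, 10]. Here B-spline coefficients replace nodal values. Reading coefficients from unrefined cells also underlies [3]. Lemma 1 is classical in substance [4, 5, 9, 10, 11], as is the comparison of smoothers in Lemma 4 [12].

## 2. Setting and theorem

The setting is that of [1].

**Tensor-product splines.** Let $\Omega=[0,1]^d$. Let $\mathcal G^0,\dots,\mathcal G^L$ be tensor grids of closed cells, each obtained from the previous one by bisection in all directions. The longest edge in $\mathcal G^\ell$ has length $h_\ell=2^{-\ell}h_0$.

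Fix degrees $p_1,\dots,p_d\ge1$. On these grids take nested open knot vectors, with interior multiplicities at most $p_i$ in direction $i$. Let $\mathcal B^\ell$ be the set of tensor-product B-splines of level $\ell$ that vanish on $\partial\Omega$, and put $S_\ell=\operatorname{span}\mathcal B^\ell$. Then $S_0\subset\dots\subset S_L\subset H^1_0$.

**Hierarchical splines.** A hierarchical mesh is given by sets
$$\Omega=\Omega^0\supseteq\Omega^1\supseteq\dots\supseteq\Omega^{L+1}=\emptyset,$$
where $\Omega^{\ell+1}$ is a union of cells of level $\ell$. Put
$$\mathcal N^\ell=\{\beta\in\mathcal B^\ell:\operatorname{supp}\beta\subseteq\Omega^\ell\},\qquad W_\ell=\operatorname{span}\mathcal N^\ell,$$
$$\mathcal A^\ell=\{\beta\in\mathcal N^\ell:\operatorname{supp}\beta\not\subseteq\Omega^{\ell+1}\}.$$
The operator $\operatorname{trunc}^\ell$ expands a spline in $\mathcal B^\ell$ and deletes the terms in $\mathcal N^\ell$. The HB and THB bases after $\ell$ steps are
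$$\mathcal H^\ell=\mathcal N^\ell\cup\bigcup_{k<\ell}\mathcal A^k,\qquad
\mathcal T^\ell=\mathcal N^\ell\cup\bigcup_{k<\ell}\{\operatorname{trunc}^\ell\cdots\operatorname{trunc}^{k+1}\beta:\beta\in\mathcal A^k\}.$$
Each basis function comes from one B-spline, called its *mother*.

The sets $\mathcal H^\ell$ and $\mathcal T^\ell$ are bases of the same space, and these spaces increase with $\ell$. See [13, 14], and [15, §3] for the boundary condition. The discrete space is therefore
$$V=\operatorname{span}\mathcal H^L=W_0+\dots+W_L .$$

**Admissibility.** For a cell $Q$, let $\widetilde Q$ be the union of the supports of the B-splines of the same level that do not vanish identically on $Q$. Let $m\ge2$. The mesh is *strictly $\mathcal T$-admissible of class $m$* if, for $0\le k\le L-m$, the set $\Omega^{k+m}$ is covered by cells $Q$ of level $k+1$ with $\widetilde Q\subseteq\Omega^{k+1}$. It is *strictly $\mathcal H$-admissible of class $m$* if the same holds with cells of level $k$. We use only the respective immediate consequences:

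- **(T)** If $\beta\in\mathcal B^{k+1}$ and $\operatorname{supp}\beta\not\subseteq\Omega^{k+1}$, then $\beta=0$ on $\Omega^{k+m}$.
- **(H)** If $\beta\in\mathcal B^{k}$ and $\operatorname{supp}\beta\not\subseteq\Omega^{k+1}$, then $\beta=0$ on $\Omega^{k+m}$.

**The preconditioner.** Let $a(u,v)=\int_\Omega K\nabla u\cdot\nabla v$, where $K(x)$ is symmetric, bounded and uniformly positive definite. This covers the Poisson problem on $\Omega$ and, by pull-back, on any bi-Lipschitz image of $\Omega$.

On level $\ell$ we smooth on $V_\ell=\operatorname{span}X^\ell$, where $X^\ell$ is one of the following families (with $\mathcal T^{-1}=\emptyset$):
$$\begin{aligned}
X^\ell_{\rm mod}&=\mathcal T^\ell\setminus\mathcal T^{\ell-1},&
X^\ell_{\mathcal T\text{-supp}}&=\{\varphi\in\mathcal T^\ell:\operatorname{supp}\varphi\cap\operatorname{int}\Omega^\ell\ne\emptyset\},\\
X^\ell_{\rm new}&=\mathcal N^\ell,&
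X^\ell_{\mathcal H\text{-supp}}&=\{\varphi\in\mathcal H^\ell:\operatorname{supp}\varphi\cap\operatorname{int}\Omega^\ell\ne\emptyset\}.
\end{aligned}$$

Identify functions with their coefficient vectors. Let $A$ be the stiffness matrix of a basis of $V$, and let $I_\ell$ be the matrix of the inclusion $V_\ell\subseteq V$. Order $X^\ell$ arbitrarily and write its stiffness matrix as $D+E+E^\top$, with $D$ diagonal and $E$ strictly lower triangular. The BPX preconditioner is
$$B=\sum_{\ell=0}^L I_\ell M_\ell^{-1}I_\ell^\top,\qquad
M_\ell=\begin{cases}D&\text{(Jacobi)},\\ (D+E)D^{-1}(D+E)^\top&\text{(symmetric Gauss–Seidel)}.\end{cases}$$

> **Theorem.** With either smoother, $\kappa(BA)\le C$ in each of the following cases.
>
> **(a)** $X^\ell=X^\ell_{\rm mod}$ or $X^\ell_{\mathcal T\text{-supp}}$, and the mesh is strictly $\mathcal T$-admissible of class $m$.
>
> **(b)** $X^\ell=X^\ell_{\mathcal H\text{-supp}}$, and the mesh is strictly $\mathcal H$-admissible of class $m$.
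>
> **(c)** $X^\ell=X^\ell_{\rm new}$, and the mesh is arbitrary. In this case set $m=1$.
>
> The constant $C$ depends only on $m$, $d$, the degrees, the initial grid and the bounds on $K$.

We write $\lesssim$ and $\simeq$ for inequalities whose constants depend only on $d$, the degrees, the initial grid and the bounds on $K$. They do not depend on $m$. The $L^2$-norms on $\Omega$ and on $U\subseteq\Omega$ are $\|\cdot\|$ and $\|\cdot\|_U$.

## 3. Proof

### Two textbook facts

**The additive Schwarz identity.** Write $M_\ell(u)=u^\top M_\ell u$. If the $V_\ell$ span $V$, then $B$ is positive definite and
$$v^\top B^{-1}v=\min\Big\{\sum_\ell M_\ell(u_\ell):\ v=\sum_\ell u_\ell,\ u_\ell\in V_\ell\Big\}.\tag{1}$$
Indeed, $u_\ell=M_\ell^{-1}I_\ell^\top B^{-1}v$ is a splitting of $v$ with value $v^\top B^{-1}v$. It is minimal because $\sum\delta_\ell^\top M_\ell u_\ell=0$ whenever $\sum I_\ell\delta_\ell=0$.

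**Local stability of B-splines.** If $s=\sum c_\beta\beta\in S_\ell$ and $U$ is a union of cells of level $\ell$, then
$$\|s\|_U^2\simeq h_\ell^d\sum_{\beta\not\equiv0\text{ on }U}c_\beta^2 .\tag{2}$$

To see this, put $\nu=\prod_i(p_i+1)$. Each support has at most $\nu$ cells and each cell lies in at most $\nu$ supports, so it suffices to treat one cell $Q$. The bound $\lesssim$ follows from $0\le\beta\le1$.

For the converse, recall the de Boor–Fix formula [16, Ch. IX]. In one variable, the coefficient in $s$ of the B-spline with knots $\xi_j,\dots,\xi_{j+p+1}$ is
$$\sum_{r=0}^p(-1)^{p-r}\psi^{(p-r)}(\tau)\,s^{(r)}(\tau),\qquad \psi(t)=\frac1{p!}\prod_{i=1}^p(\xi_{j+i}-t),$$
where $\tau$ is any non-knot point of its support. Here $|\psi^{(p-r)}(\tau)|\lesssim h_\ell^r$. Apply the formula in each variable at the centre of a cell $Q\subseteq\operatorname{supp}\beta$. Since $s|_Q$ is a polynomial, scaling gives $|c_\beta|\lesssim h_\ell^{-d/2}\|s\|_Q$. This proves (2).

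By (2), if $s$ vanishes on $U$, then so does every B-spline that occurs in $s$. Hence **truncation never enlarges a support**, and
$$W_\ell=\{s\in S_\ell:\operatorname{supp}s\subseteq\Omega^\ell\}.\tag{3}$$
We also use the inverse inequality $\|\nabla s\|\lesssim h_\ell^{-1}\|s\|$ on $S_\ell$, which follows by scaling on each cell.

### Tensor-product grids

Let $P_\ell$ be the $L^2$-orthogonal projection onto $S_\ell$.

**Lemma 1.** *For $v\in S_L$ and $u_\ell\in S_\ell$,*
$$\sum_\ell h_\ell^{-2}\|v-P_\ell v\|^2\lesssim\|\nabla v\|^2,\tag{4}$$
$$\Big\|\nabla\sum_\ell u_\ell\Big\|^2\lesssim\sum_\ell h_\ell^{-2}\|u_\ell\|^2.\tag{5}$$

*Proof of (4).* First let $d=1$. Let $b_j$ be all the B-splines of level $\ell$, including the two boundary ones. Their Greville points $g_j=(\xi_{j+1}+\dots+\xi_{j+p})/p$ lie in $\operatorname{supp}b_j$, and $\sum b_j=1$, $\sum g_jb_j(x)=x$. The first and last Greville points are $0$ and $1$.

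So if $f$ is smooth and $f(0)=f(1)=0$, then Schoenberg's spline $\sigma=\sum f(g_j)b_j$ lies in $S_\ell$. With $\delta=(p+1)h_\ell$, Taylor's formula gives
$$|\sigma(x)-f(x)|=\Big|\sum_j b_j(x)\big[f(g_j)-f(x)-f'(x)(g_j-x)\big]\Big|\le\delta\int_{[x-\delta,x+\delta]\cap[0,1]}|f''|.$$
Hence $\|f-P_\ell f\|\le\|f-\sigma\|\lesssim h_\ell^2\|f''\|$.

Now write $v=\sum_{n\ge1}\hat v_n\sin n\pi x$. Apply the last estimate to the part with $nh_\ell\le1$, and use $\|I-P_\ell\|\le1$ on the rest. This gives
$$h_\ell^{-2}\|v-P_\ell v\|^2\lesssim\sum_n n^2\hat v_n^2\,\min\{(nh_\ell)^2,(nh_\ell)^{-2}\}.$$
For each $n$, the minima sum over $\ell$ to at most $8/3$. Since $\sum n^2\hat v_n^2\simeq\|v'\|^2$, we obtain (4).

For $d>1$, $P_\ell$ is the product of the univariate orthogonal projections $P_\ell^{(i)}$ acting in the variables $x_i$. Telescoping gives $\|v-P_\ell v\|\le\sum_i\|v-P_\ell^{(i)}v\|$. Apply the univariate result on lines parallel to the axes and integrate.

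*Proof of (5).* We claim that for $k\le\ell$,
$$\Big|\int_\Omega\nabla u_k\cdot\nabla u_\ell\Big|\lesssim2^{-(\ell-k)/2}\,\|\nabla u_k\|\;h_\ell^{-1}\|u_\ell\|.\tag{6}$$
By integration over lines and Cauchy–Schwarz, it suffices to treat $d=1$. On a cell $Q$ of level $k$, integration by parts and scaling give
$$\Big|\int_Qu_k'u_\ell'\Big|\le\Big(2\max_Q|u_k'|+\int_Q|u_k''|\Big)\max_Q|u_\ell|\lesssim h_k^{-1/2}\|u_k'\|_Q\;h_\ell^{-1/2}\|u_\ell\|_Q .$$
For the last factor we scaled on a cell of level $\ell$ where the maximum is attained. Summing over $Q$ proves (6).

The matrix $(2^{-|\ell-k|/2})_{k,\ell}$ is symmetric with bounded row sums, so it has bounded norm. Thus (6) and the inverse inequality give (5). ∎

### The splitting

**Lemma 2.** *On any hierarchical mesh, every $v\in V$ has a splitting $v=\sum_\ell w_\ell$ with $w_\ell\in W_\ell$ and*
$$\sum_\ell h_\ell^{-2}\|w_\ell\|^2\lesssim\|\nabla v\|^2 .$$

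*Proof.* Let $U_\ell$ be the closure of $\Omega\setminus\Omega^{\ell+1}$. It is a union of cells of level $\ell$, and $U_0\subseteq\dots\subseteq U_L=\Omega$.

Write $v=z_0+\dots+z_L$ with $z_k\in W_k$, in any way. For $k>\ell$, the function $z_k$ vanishes on $U_\ell$. So the spline
$$r_\ell=z_0+\dots+z_\ell-P_\ell v\in S_\ell$$
equals $v-P_\ell v$ on $U_\ell$.

Delete from the expansion of $r_\ell$ in $\mathcal B^\ell$ all B-splines that vanish on $U_\ell$, and call the result $e_\ell$. Then $e_\ell=r_\ell$ on $U_\ell$. Applying (2) on $\Omega$ and on $U_\ell$ gives
$$\|e_\ell\|\simeq\|r_\ell\|_{U_\ell}\le\|v-P_\ell v\|.$$
Therefore $s_\ell=P_\ell v+e_\ell\in S_\ell$ satisfies
$$s_\ell=v\ \text{ on }U_\ell,\qquad\|v-s_\ell\|\lesssim\|v-P_\ell v\|.$$

Put $w_0=s_0\in S_0=W_0$, and $w_\ell=s_\ell-s_{\ell-1}$ for $\ell\ge1$. These functions sum to $s_L=v$. For $\ell\ge1$, both $s_\ell$ and $s_{\ell-1}$ equal $v$ on $U_{\ell-1}$. So $w_\ell$ is supported in $\Omega^\ell$, and $w_\ell\in W_\ell$ by (3). Finally, Friedrichs' inequality and (4) give
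$$\sum_\ell h_\ell^{-2}\|w_\ell\|^2\lesssim h_0^{-2}\|v\|^2+\sum_\ell h_\ell^{-2}\|v-s_\ell\|^2\lesssim\|\nabla v\|^2.\qquad∎$$

### The smoothers

The next lemma is the only place where admissibility is used.

**Lemma 3.** *In each case of the Theorem, $\mathcal N^\ell\subseteq X^\ell$, and the mother of every $\varphi\in X^\ell$ has level greater than $\ell-m$.*

*Proof.* The inclusion is clear except for $X^\ell_{\rm mod}$ with $\ell\ge1$. Each univariate factor of a B-spline of level $\ell$ has among its knots a midpoint of an interval of level $\ell-1$, and it is not $C^\infty$ there. So the B-spline is not in $S_{\ell-1}$, and hence not in $\mathcal T^{\ell-1}$.

The second claim is trivial in case (c). Otherwise, let $\varphi$ be a function in $\mathcal H^\ell$ (case (b)) or $\mathcal T^\ell$ (case (a)) whose mother is $\beta\in\mathcal A^k$ with $k\le\ell-m$. Then $\Omega^\ell\subseteq\Omega^{k+m}$. We show that $\varphi\notin X^\ell$.

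In case (b), $\varphi=\beta$ vanishes on $\Omega^\ell$ by (H), so $\varphi\notin X^\ell_{\mathcal H\text{-supp}}$.

In case (a), $\operatorname{trunc}^{k+1}\beta$ vanishes on $\Omega^\ell$ by (T), and so do its further truncations. In particular $\varphi\notin X^\ell_{\mathcal T\text{-supp}}$. Since $k+1\le\ell-1$, the function
$$\varphi^-=\operatorname{trunc}^{\ell-1}\cdots\operatorname{trunc}^{k+1}\beta\in\mathcal T^{\ell-1}$$
also vanishes on $\Omega^\ell$. By (2), its expansion in $\mathcal B^\ell$ has no term in $\mathcal N^\ell$. Thus $\varphi=\operatorname{trunc}^\ell\varphi^-=\varphi^-$, and $\varphi\notin X^\ell_{\rm mod}$. ∎

**Lemma 4.** *With either smoother,*
$$h_\ell^{-2}\|u\|^2\lesssim m4^m\,M_\ell(u)\quad(u\in V_\ell),\qquad\quad M_\ell(u)\lesssim m\,h_\ell^{-2}\|u\|^2\quad(u\in W_\ell).$$

*Proof.* Let $X^\ell=\{\varphi_i\}$ and $u=\sum c_i\varphi_i$. Denote $M_\ell(u)$ by $J(u)$ for Jacobi and by $G(u)$ for symmetric Gauss–Seidel.

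*Jacobi.* Here $J(u)=\sum c_i^2\,a(\varphi_i,\varphi_i)$. Each $\varphi_i$ is supported in the support of its mother. The mothers are distinct, and by Lemma 3 their levels lie in $(\ell-m,\ell]$. So almost every point lies in at most $m\nu$ of the supports, and each $\varphi_i$ is supported in a box with sides $\lesssim2^mh_\ell$. Cauchy–Schwarz and Friedrichs' inequality on these boxes give
$$\|u\|^2\le m\nu\sum c_i^2\|\varphi_i\|^2\lesssim m4^mh_\ell^2\,J(u).\tag{7}$$
If $u\in W_\ell$, only B-splines from $\mathcal N^\ell$ occur in $u$. The inverse inequality and (2) then give
$$J(u)\lesssim h_\ell^{d-2}\sum c_i^2\simeq h_\ell^{-2}\|u\|^2.\tag{8}$$

*Gauss–Seidel.* It suffices to show that $J\le4G$ on $V_\ell$ and $G\lesssim mJ$ on $W_\ell$. Put $t_i=\sum_{j\ge i}c_j\varphi_j$. The $i$-th entry of $(D+E)^\top c$ is $a(\varphi_i,t_i)$, so
$$G(u)=\sum_i\frac{a(\varphi_i,t_i)^2}{a(\varphi_i,\varphi_i)}.$$
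By symmetry of $a$ and Cauchy–Schwarz,
$$a(u,u)+J(u)=2\sum_ic_i\,a(\varphi_i,t_i)\le2\sqrt{J(u)G(u)}.\tag{9}$$
Hence $J\le4G$.

If $u\in W_\ell$, then $|\nabla t_i|^2\le\nu\sum_jc_j^2|\nabla\varphi_j|^2$ almost everywhere, for every $i$. Cauchy–Schwarz and the overlap bound give
$$G(u)\lesssim\sum_i\int_{\operatorname{supp}\varphi_i}|\nabla t_i|^2\le m\nu^2\sum_jc_j^2\|\nabla\varphi_j\|^2\lesssim mJ(u).\qquad∎$$

### Proof of the Theorem

By Lemma 3 we have $W_\ell\subseteq V_\ell$, so the $V_\ell$ span $V$. Let $v\in V$. For every splitting $v=\sum u_\ell$ with $u_\ell\in V_\ell$, (5) and Lemma 4 give
$$a(v,v)\lesssim\sum h_\ell^{-2}\|u_\ell\|^2\lesssim m4^m\sum M_\ell(u_\ell).$$
For the splitting of Lemma 2, Lemma 4 gives
$$\sum M_\ell(w_\ell)\lesssim m\sum h_\ell^{-2}\|w_\ell\|^2\lesssim m\,a(v,v).$$
By (1), $\lambda_{\max}(BA)\lesssim m4^m$ and $\lambda_{\min}(BA)\gtrsim1/m$. ∎

## 4. The constants

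The same estimates give a much better dependence on $m$.

**Proposition.** *In each case of the Theorem, $\kappa(BA)\lesssim m^2$.*

*Proof.* Put $\mu=m$ for Jacobi and $\mu=1$ for Gauss–Seidel. By (8) and Lemma 4, $M_\ell(w)\lesssim(m/\mu)h_\ell^{-2}\|w\|^2$ on $W_\ell$. Lemma 2 and (1) give $\lambda_{\min}(BA)\gtrsim\mu/m$.

For $u\in V_\ell$, the overlap bound gives $a(u,u)\le m\nu J(u)$. Also, (9) and $2\sqrt{JG}\le J+G$ give $a(u,u)\le G(u)$. Let $u_\ell\in V_\ell$ and put $y_\ell=(\mu M_\ell(u_\ell))^{1/2}$. These two bounds and Lemma 4 show that
$$\|\nabla u_\ell\|\lesssim y_\ell,\qquad h_\ell^{-1}\|u_\ell\|\lesssim4^my_\ell .$$
Taking the better of Cauchy–Schwarz and (6), we get
$$\Big|\int_\Omega\nabla u_k\cdot\nabla u_\ell\Big|\lesssim\min\{1,\,4^m2^{-|\ell-k|/2}\}\,y_ky_\ell .$$
The minima decay geometrically once $|\ell-k|>4m$, so their row sums are $\lesssim m$. Hence $\|\nabla\sum u_\ell\|^2\lesssim m\mu\sum M_\ell(u_\ell)$. By (1), $\lambda_{\max}(BA)\lesssim m\mu$. ∎

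**The initial grid.** In [1] the dependence on $\mathcal G^0$ is contained in the convention $h_\ell\simeq2^{-\ell}$. It cannot be avoided when level $0$ is only smoothed, as the case $L=0$ shows.

In our proof, $\mathcal G^0$ enters only through the ratio of its longest to its shortest edge, except in the bound for $h_0^{-2}\|w_0\|^2$ in Lemma 2. If level $0$ is solved exactly, so that $M_0(u)=a(u,u)$, that bound is not needed. Indeed, $w_0=v-\sum_{\ell\ge1}w_\ell$ satisfies $\|\nabla w_0\|\lesssim\|\nabla v\|$ by (5). In the estimate of $\lambda_{\max}$, one splits off $u_0$ by the triangle inequality. The bound on $\kappa(BA)$ is then independent of $h_0$ as well.

As in [1], no uniformity in the polynomial degrees is claimed.

## References

1. C. Bracco, D. Cho, C. Giannelli, R. Vázquez, *BPX preconditioners for isogeometric analysis using (truncated) hierarchical B-splines*, Comput. Methods Appl. Mech. Engrg. 379 (2021), 113742. Statements about this paper refer to the preprint arXiv:1912.12073.
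2. C. Hofreither, L. Mitter, H. Speleers, *Local multigrid solvers for adaptive isogeometric analysis in hierarchical spline spaces*, IMA J. Numer. Anal. 42 (2022), 2429–2458.
3. H. Speleers, C. Manni, *Effortless quasi-interpolation in hierarchical spaces*, Numer. Math. 132 (2016), 155–184.
4. A. Buffa, H. Harbrecht, A. Kunoth, G. Sangalli, *BPX-preconditioning for isogeometric analysis*, Comput. Methods Appl. Mech. Engrg. 265 (2013), 63–70.
5. D. Cho, R. Vázquez, *BPX preconditioners for isogeometric analysis using analysis-suitable T-splines*, IMA J. Numer. Anal., doi:10.1093/imanum/dry032.
6. J. H. Bramble, J. E. Pasciak, J. Wang, J. Xu, *Convergence estimates for multigrid algorithms without regularity assumptions*, Math. Comp. 57 (1991), 23–45.
7. J. H. Bramble, J. E. Pasciak, *New estimates for multilevel algorithms including the V-cycle*, Math. Comp. 60 (1993), 447–471.
8. W. Dahmen, A. Kunoth, *Multilevel preconditioning*, Numer. Math. 63 (1992), 315–344.
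9. F. Bornemann, H. Yserentant, *A basic norm equivalence for the theory of multilevel methods*, Numer. Math. 64 (1993), 455–476.
10. P. Oswald, *Multilevel Finite Element Approximation*, Teubner, 1994.
11. J. Xu, *Iterative methods by space decomposition and subspace correction*, SIAM Rev. 34 (1992), 581–613.
12. P. S. Vassilevski, *Multilevel Block Factorization Preconditioners*, Springer, 2008.
13. A.-V. Vuong, C. Giannelli, B. Jüttler, B. Simeon, *A hierarchical approach to adaptive local refinement in isogeometric analysis*, Comput. Methods Appl. Mech. Engrg. 200 (2011), 3554–3567.
14. C. Giannelli, B. Jüttler, H. Speleers, *THB-splines: The truncated basis for hierarchical splines*, Comput. Aided Geom. Design 29 (2012), 485–498.
15. G. Gantner, D. Haberlik, D. Praetorius, *Adaptive IGAFEM with optimal convergence rates: Hierarchical B-splines*, Math. Models Methods Appl. Sci. 27 (2017), 2631–2674.
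16. C. de Boor, *A Practical Guide to Splines*, revised ed., Springer, 2001.
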